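# A Littlewood–Richardson rule for Schur functions in superspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones and Lapointe proved Pieri rules for the two families $s_\Lambda$ and $\bar s_\Lambda$ of Schur functions in superspace. We give a rule for the product of two arbitrary members of either family. It is a signed sum over ordinary Littlewood–Richardson tableaux, in which circles move by jeu de taquin for $s$ and by bumping for $\bar s$. We also show that complementation in a rectangle exchanges the two families. Finally, every difference of two Kostka numbers occurs as a structure constant, which is a complexity-theoretic obstruction to removing the cancellation from the rule.

## 1. Introduction

Let $\mathsf A$ be the $\mathbb Q$-algebra of symmetric functions in commuting variables $x_i$ and anticommuting variables $\theta_i$. A *superpartition* $\Lambda$ is a pair of partitions $\Lambda^*\subseteq\Lambda^\circledast$ such that no two cells of $\Lambda^\circledast/\Lambda^*$ share a row or column. These cells are the *circles* of $\Lambda$. One also writes $\Lambda=(\Lambda^a;\Lambda^s)$, listing the rows of $\Lambda^*$ with and without a circle.

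The bases $s_\Lambda$ and $\bar s_\Lambda$ of $\mathsf A$ are the limits $q=t=0$ and $q=t=\infty$ of the Macdonald polynomials in superspace [BDLM]. Without circles they are ordinary Schur functions. Write
$$s_\Gamma s_\Omega=\sum_\Lambda c^\Lambda_{\Gamma\Omega}\,s_\Lambda,\qquad \bar s_\Gamma\bar s_\Omega=\sum_\Lambda\bar c^\Lambda_{\Gamma\Omega}\,\bar s_\Lambda .$$

### Previous results

Jones and Lapointe [JL] proved six Pieri rules, four of which had been conjectured by Blondeau-Fournier and Mathieu [BM]. Alarie-Vézina, Blondeau-Fournier, Lapointe and Mathieu [ABLM] added the rule for $\bar s_\Lambda h_r$. In all of these, one factor is a single row or column. Pieri rules for Jack and Macdonald analogues appear in [GJL, KOS].

Haglund, Luoto, Mason and van Willigenburg [HLMW] gave rules for multiplying a key polynomial or a Demazure atom by an ordinary Schur function. Since $s_\Lambda$ and $\bar s_\Lambda$ are built from such polynomials, their work bears on the case where one factor has no circles.

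The general coefficients $c$ and $\bar c$ were introduced in [JL], where they are shown to give the expansions of skew Schur functions in superspace; see also [FLP, Comp]. To my knowledge, no rule for them was known.

### New results

A superpartition is a partition $\Lambda^\circledast$ with a set of removable corners. Equivalently, it is a partition $\Lambda^*$ with a set of addable corners. If $\mathbf c=(c_1,\dots,c_m)$ lists the circles of $\Lambda$ from top to bottom, put
$$[\Lambda^\circledast;\mathbf c]=s_\Lambda,\qquad \langle\Lambda^*;\mathbf c\rangle=\bar s_\Lambda .$$
Extend both symbols to be alternating in $c_1,\dots,c_m$. In particular, they vanish when two entries coincide.

Let $U$ be a standard tableau of skew shape $\lambda/\mu$. Add its cells to $\mu$ one at a time, in order, and move a circle by one of the following rules.

* **Sliding.** The circle sits on a removable corner. If the new cell is directly to its right or directly below it, the circle moves to the new cell. Otherwise it stays.
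* **Bumping.** The circle sits on an addable corner. If the new cell is the cell of the circle, the circle moves to the addable corner in the next column to the right. Otherwise it stays.

Write $\tau_U(c)$ and $\bar\tau_U(c)$ for the final position of a circle starting at $c$, under sliding and bumping respectively. These maps act on lists entry by entry. Note that $\tau_U(c)$ is the cell vacated by the jeu de taquin slide of $U$ into $c$. (A slide that moves nothing vacates $c$ itself.)

Now rectify $U$, say to shape $\nu$. The vacated cells, taken in reverse order, form a standard tableau $U^\dagger$ of shape $\lambda/\nu$. This is tableau switching [Ha, BSS].

We regard a Littlewood–Richardson (LR) tableau as a standard tableau by numbering equal letters from left to right.

**Theorem A.** *Fix any order for the rectifying slides into the cells of $\mu$. Then*
$$[\mu;\mathbf c]\,[\nu;\mathbf d]=\sum_{\lambda}\sum_L\,[\lambda;\ \tau_L\mathbf c,\ \tau_{L^\dagger}\mathbf d],\tag{A1}$$
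$$\langle\mu;\mathbf c\rangle\,\langle\nu;\mathbf d\rangle=\sum_{\lambda}\sum_L\,\langle\lambda;\ \bar\tau_L\mathbf c,\ \bar\tau_{L^\dagger}\mathbf d\rangle,\tag{A2}$$
*where $L$ runs over the LR tableaux of shape $\lambda/\mu$ and content $\nu$.*

For example, there are eight LR tableaux for $\mu=\nu=(2,1)$. With $\mathbf c=((1,2))$ and $\mathbf d=((2,1))$, two of them give zero and the others give
$$s_{(1;1)}s_{(0;2)}=s_{(3,1;)}+s_{(3,0;1)}+s_{(2,1;1)}+s_{(1,0;3)}+s_{(2,0;1,1)}+s_{(1,0;2,1)} .$$

Each move weakly preserves the order of the circles. So the sign of a nonzero term is that of the shuffle of the two lists of circles, and the rule is positive when one factor has no circles. Also, each LR tableau contributes at most one term, so
$$\sum_{\Lambda^\circledast=\lambda}|c^\Lambda_{\Gamma\Omega}|\le c^\lambda_{\Gamma^\circledast\Omega^\circledast},\qquad \sum_{\Lambda^*=\lambda}|\bar c^\Lambda_{\Gamma\Omega}|\le c^\lambda_{\Gamma^*\Omega^*}.$$
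There is no cancellation when the underlying classical product is multiplicity-free. This includes all the Pieri cases.

For the rectangle with $N$ rows and $k$ columns, put $(i,j)^\circ=(N+1-i,k+1-j)$ and $\lambda^\circ_i=k-\lambda_{N+1-i}$. In $N$ variables, let $\iota$ be the substitution $x_i\mapsto x_i^{-1}$, $\theta_i\mapsto\theta_ix_i^{-1}$.

**Theorem B.** *In $N$ variables, for $\lambda\subseteq(k^N)$,*
$$(x_1\cdots x_N)^k\,\iota[\lambda;\mathbf c]=\langle\lambda^\circ;\mathbf c^\circ\rangle .$$
*Hence the two families have the same structure constants, up to sign and complementation of the indices.*

**Theorem C.** *Given two Kostka numbers $K_{\pi\alpha}$ and $K_{\rho\beta}$, one can construct $\Gamma,\Omega,\Lambda$, with one circle in each of $\Gamma$ and $\Omega$, such that*
$$c^\Lambda_{\Gamma\Omega}=K_{\rho\beta}-K_{\pi\alpha}.$$
*The construction takes polynomial time, whether the parts are written in binary or in unary.*

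The usual formal meaning of a cancellation-free rule is that $|c|$ belongs to $\#\mathsf P$. The classical LR coefficients have this property in both encodings.

**Corollary D.** *Assume that the polynomial hierarchy $\mathsf{PH}$ does not collapse. The following hold for $c$ and for $\bar c$.*

1. *With binary input, deciding whether $c^\Lambda_{\Gamma\Omega}=0$ is not in $\mathsf{PH}$, and $|c|\notin\#\mathsf P$.*
2. *If Kostka numbers are $\#\mathsf P$-hard with unary input, then $|c|\notin\#\mathsf P$ with unary input.*

The hypothesis of (2) is announced in the 2026 preprint [Un]. I have not checked that proof, so (2) is stated as an implication.

## 2. Results that we use

### Superspace

Let $\tilde p_k=\sum_i\theta_ix_i^k$ and $\tilde e_\ell=\sum_k(-1)^k\tilde p_ke_{\ell-k}$. Thus $\tilde e_\ell=\sum_i\theta_i\,e_\ell(x_j:j\ne i)$. Theorem numbers for [JL] refer to the arXiv version.

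**(S1)** [DLM, BDLM] The algebra $\mathsf A$ is free supercommutative on the $e_\ell$ $(\ell\ge1)$ and $\tilde e_\ell$ $(\ell\ge0)$, and also on the $p_\ell$ and $\tilde p_\ell$. Both Schur bases are unitriangular with respect to the monomial basis in dominance order. So in $N$ variables, those $s_\Lambda$ (or $\bar s_\Lambda$) for which $\Lambda^\circledast$ has at most $N$ rows form a basis, and the others vanish.

**(S2)** [JL, Theorems 10, 11] We have $e_\ell s_\Lambda=\sum s_\Omega$, summed over the $\Omega$ with the same number of circles as $\Lambda$ such that:

* $\Omega^*/\Lambda^*$ is a vertical $\ell$-strip;
* if the $i$-th circles of $\Lambda$ and $\Omega$ lie in rows $a$ and $a'$, then either $a=a'$, or the two circles are in the same column, $a<a'$, and $\Lambda^*_a=\Lambda^*_{a'}$.

The terms of $\tilde e_\ell s_\Lambda$ are obtained from these $\Omega$ by adding a circle in a row below all cells of $\Omega^\circledast/\Lambda^\circledast$, in every way that gives a superpartition. The sign is $(-1)^j$, where $j$ is the number of circles above the new one.

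This is the form established in the proofs in [JL]. The statements there leave implicit that the bound on $a'$ refers to $\Lambda^*$, and, in Theorem 11, that $\Omega^*/\Lambda^*$ is a vertical strip.

**(S3)** [JL, Theorem 7] The terms of $e_\ell\bar s_\Lambda$ are obtained by adding a vertical $\ell$-strip to $\Lambda^*$. A circle moves one column to the right if the strip meets its column, and otherwise stays. Terms with two circles in one column are discarded.

**(S4)** [JL, Corollaries 9, 12] Let $j_1>\dots>j_m\ge0$ and $c_i=(j_i+1,i)$. Let $\mu$ and $\kappa$ have column lengths $j_i+1$ and $j_i$ respectively. Then
$$\tilde e_{j_1}\cdots\tilde e_{j_m}=[\mu;c_1,\dots,c_m]=\langle\kappa;c_1,\dots,c_m\rangle .$$

**(S5)** [JL, Theorem 8 with $\ell=0$] Let $s^*_\Lambda$ be the basis dual to $s_\Lambda$ for the scalar product $(p_\Lambda,p_\Omega)=\delta_{\Lambda\Omega}z_{\Lambda^s}$. Right multiplication of $s^*_\Lambda$ by $\tilde p_0$ adds a circle in column 1, and gives zero if there is one already.

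Let $\partial=\partial/\partial\tilde p_0$, an odd derivation acting from the left. Then $\partial\tilde e_\ell=e_\ell$. On elements with $m$ circles, the adjoint of right multiplication by $\tilde p_0$ is $(-1)^{m-1}\partial$. Therefore (S5) gives
$$\partial[\mu;c_1,\dots,c_m]=[\mu-c_1;c_2,\dots,c_m]\quad\text{if $c_1$ is in column 1.}\tag{1}$$

### Tableaux

The following facts are classical [Fu, Ha, Ga]. We write $T_{\le i}$, $T_{>i}$ and $T_{(i,j]}$ for the subtableaux on the indicated entries, relabelled when necessary. The notation $T^\vee_{>i}$ means $(T^\vee)_{>i}$.

**(T1)** Evacuation $T\mapsto T^\vee$ is a shape-preserving involution on standard tableaux of straight shape. If $T$ has $p+q$ cells, then by the definition of evacuation
$$T^\vee_{\le q}=\operatorname{rect}(T_{>p})^\vee,\qquad T^\vee_{>q}=(T_{>p})^\dagger .$$
Here the slides are made in decreasing order of the entries of $(T_{\le p})^\vee$. Rotating a skew tableau by $180^\circ$ and reversing its labels replaces its rectification by the evacuation of that rectification.

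**(T2)** Haiman's elementary dual equivalences $d_i$ act on the entries $i-1,i,i+1$ and generate dual equivalence. Dual equivalent tableaux vacate the same cells under any sequence of slides. The standard tableaux of a straight shape form one class. Rectification maps every class bijectively onto such a class. For a straight shape with $n$ cells, $(d_iT)^\vee=d_{n+1-i}T^\vee$.

**(T3)** Let $w(U)=r_n\cdots r_1$, where $r_i$ is the row of the entry $i$ of $U$. The map $w$ sends each dual equivalence class bijectively onto a Knuth class. The insertion tableau of $r_j\cdots r_1$ has the same shape as $\operatorname{rect}(U_{\le j})$.

**(T4)** Jeu de taquin and evacuation of semistandard tableaux commute with standardization, and slides preserve descent sets. Evacuation of tableaux with entries at most $K$ is the product $t_1(t_2t_1)\cdots(t_{K-1}\cdots t_1)$ of Bender–Knuth involutions.

## 3. A recursion for multiplication in $\mathsf A$

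We always number a vertical strip $\lambda/\mu$ from top to bottom. The definitions of sliding and bumping give the following description.

**(V)** Along a vertical strip $\lambda/\mu$, a circle starting in row $a$ slides to the removable corner in column $\lambda_a$. It is bumped to the addable corner in column $\lambda_a+1$.

In particular, (S3) says that
$$e_\ell\langle\mu;\mathbf c\rangle=\sum_{\lambda/\mu\text{ vertical $\ell$-strip}}\langle\lambda;\bar\tau_{\lambda/\mu}\mathbf c\rangle.\tag{2}$$

We use box-adding operators in the style of Fomin and Greene [FG]. Define
$$u_r[\lambda;\mathbf d]=[\lambda+b;\tau_b\mathbf d],\qquad \xi_r[\lambda;\mathbf d]=[\lambda;c,\mathbf d],\qquad v_r=\xi_ru_r .$$
Here $b$ is the addable corner of $\lambda$ in row $r$, and $c$ is the removable corner in row $r$. The result is zero if the required corner does not exist.

**Lemma 1.** *As operators of left multiplication,*
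$$e_\ell=\sum_{r_\ell>\dots>r_1}u_{r_\ell}\cdots u_{r_1},\qquad \tilde e_\ell=\sum_{r>r_\ell>\dots>r_1}v_ru_{r_\ell}\cdots u_{r_1}.$$

*Proof.* Apply both sides of the first formula to $s_\Lambda$. Both give sums of distinct $s_\Omega$ with coefficient 1, so we compare the sets of $\Omega$. To a circle moving from row $a$ to row $a'$ attach the interval $[a,a']$.

In a term of (S2), these intervals are disjoint, since they lie in rows of $\Lambda^*$ of different lengths. If $a<a'$, the vertical strip condition forces, for some $h$,
$$\Lambda^*=(h,\dots,h),\qquad \Omega^\circledast=(h+1,\dots,h+1)\qquad\text{on }[a,a'].\tag{3}$$

In a nonzero term on the right, (V) shows that $\Omega^\circledast$ is constant on each interval. The constants are distinct, because no two circles collide. So the intervals are again disjoint. If $a<a'$, then $\Lambda^\circledast_a>\Lambda^\circledast_{a+1}$ and the vertical strip condition again force (3).

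Under (3), on $[a,a']$ we have $\Omega^*-\Lambda^*=(1,\dots,1,0)$ and $\Omega^\circledast-\Lambda^\circledast=(0,1,\dots,1)$. In rows outside the intervals with $a<a'$, these two differences agree. So one difference is a vertical $\ell$-strip exactly when the other is. Moreover, (3) implies the conditions on the circle in both (S2) and (V). The two sets therefore coincide.

The operator $v_r$ adds a circle in row $r$, with the sign in (S2). It gives zero exactly when the new cell is not addable or is adjacent to an old circle. This proves the second formula. ∎

Grade $\mathsf A$ by giving $[\lambda;\mathbf d]$ the multidegree $\lambda$. By Lemma 1 and (S1), multiplication by any $z\in\mathsf A$ only adds cells. Let $\phi_r(z)$ be the part of left multiplication by $z$ that adds no cell below row $r$. Then $\phi_r:\mathsf A\to\operatorname{End}(\mathsf A)$ is an algebra homomorphism.

**Lemma 2.** *If $z=\tilde e_{j_1}\cdots\tilde e_{j_m}$ with $m\ge1$, then for every $y\in\mathsf A$,*
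$$zy=\sum_{r\ge1}v_r\,\phi_{r-1}(\partial z)\,y .$$

*Proof.* Fix $r$, and put $v=v_r$, $E_\ell=\phi_{r-1}(e_\ell)$ and $F_\ell=\phi_{r-1}(\tilde e_\ell)$. Then $E_0=1$, and each $E_\ell$ commutes with each $F_k$. By Lemma 1,
$$\phi_r(\tilde e_\ell)=F_\ell+vE_\ell .$$
This operator anticommutes with $\phi_r(\tilde e_0)=F_0+v$. The parts of this relation that add two cells and one cell to row $r$ are
$$vE_\ell v+v^2E_\ell=0,\qquad F_\ell v+vF_\ell+(vF_0+F_0v)E_\ell=0 .$$
Taking $\ell=0$ gives $v^2=0$ and $vF_0+F_0v=0$. Hence $vE_\ell v=0$ and $F_\ell v=-vF_\ell$ for all $\ell$.

We claim that $\phi_r(z)=\phi_{r-1}(z)+v\phi_{r-1}(\partial z)$ for every product $z$ of $\tilde e$'s. This is clear for $z=1$. If it holds for $z$, then
$$\phi_r(\tilde e_\ell z)=(F_\ell+vE_\ell)\bigl(\phi_{r-1}(z)+v\phi_{r-1}(\partial z)\bigr)=\phi_{r-1}(\tilde e_\ell z)+v\phi_{r-1}(e_\ell z-\tilde e_\ell\,\partial z).$$
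Since $e_\ell z-\tilde e_\ell\,\partial z=\partial(\tilde e_\ell z)$, the claim follows.

Now sum over $r$. We have $\phi_0(z)=0$ when $m\ge1$, and $\phi_r(z)y=zy$ for large $r$. ∎

## 4. The tableau product

Let $*$ be the bilinear operation on $\mathsf A$ defined by the right side of (A1). We do not assume that it is associative.

**Lemma 3.**

1. *The maps $\tau_U$ and $\tau_{U^\dagger}$ depend only on the dual equivalence class of $U$, and not on the order of the slides.*
2. *If the largest entry of $\operatorname{rect}(U)$ is in cell $c$, then the largest entry of $U$ is in cell $\tau_{U^\dagger}(c)$.*

*Proof.* (1) By (T2), $\tau_U$ is constant on a class. So is $U^\dagger$, for a fixed order of slides. By (T1), an order is specified by a standard filling $A$ of the inner shape of $U$, and $U^\dagger$ is the last part of $(A\cup U)^\vee$. By (T2), replacing $A$ by $d_iA$ changes $U^\dagger$ by an elementary dual equivalence. This preserves $\tau_{U^\dagger}$, and these moves connect all choices of $A$.

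(2) Undo the slides, adding the cells of $U^\dagger$ in order. The largest entry always occupies a removable corner of the outer shape. A reverse slide moves it exactly when the new cell is adjacent to it, and then moves it into that cell. This is the sliding rule. ∎

Let $A$ and $B$ be any standard tableaux of shapes $\mu$ and $\nu$, with $p$ and $q$ cells. Let $\mathcal T(A,B)$ be the set of standard tableaux $T$ with $p+q$ cells such that $T_{\le p}=A$ and $T^\vee_{\le q}=B$.

By (T1) and (T2), the tableaux $T_{>p}$ represent, once each, the classes with inner shape $\mu$ that rectify to shape $\nu$. The LR tableaux do the same. So Lemma 3 gives
$$[\mu;\mathbf c]*[\nu;\mathbf d]=\sum_{T\in\mathcal T(A,B)}\bigl[\operatorname{sh}T;\ \tau_{T_{>p}}\mathbf c,\ \tau_{T^\vee_{>q}}\mathbf d\bigr].\tag{4}$$
Evacuation exchanges $\mathcal T(A,B)$ and $\mathcal T(B,A)$. Hence $*$ is supercommutative.

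**Lemma 4.** *For $x,y\in\mathsf A$ and every ordinary symmetric function $g$,*
$$g*y=gy,\qquad (xg)*y=x*(gy).$$

*Proof.* We first show that
$$(x*g)*y=x*(g*y).\tag{5}$$
Take $x=[\mu;\mathbf c]$, $y=[\nu;\mathbf d]$ and $g=s_\kappa$. Let $M$ be a standard tableau of shape $\kappa$, with $k$ cells. We claim that both sides of (5) equal
$$\sum_T\bigl[\operatorname{sh}T;\ \tau_{T_{>p}}\mathbf c,\ \tau_{T^\vee_{>q}}\mathbf d\bigr],$$
summed over the standard $T$ with $p+k+q$ cells such that
$$T_{\le p}=A,\qquad \operatorname{rect}(T_{(p,p+k]})=M,\qquad T^\vee_{\le q}=B .$$

For the left side, expand $x*g$ over $S\in\mathcal T(A,M^\vee)$. Then multiply the term of $S$ by $y$ using $\mathcal T(S,B)$.

For the right side, expand $g*y$ over $S\in\mathcal T(M,B)$. Then multiply $x$ by the term of $S$ using $\mathcal T(A,S^\vee)$. Here $S=\operatorname{rect}(T_{>p})$, so $S_{\le k}=\operatorname{rect}(T_{(p,p+k]})$.

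In both cases the successive sliding maps compose to those displayed. This proves (5).

By Lemma 1, $y*e_\ell=e_\ell y$, and so $e_\ell*y=e_\ell y$. Now (5) gives $(ge_\ell)*y=g*(e_\ell y)$. Induction on the number of factors $e_\ell$ in $g$ yields $g*y=gy$. The second assertion follows from (5) and supercommutativity. ∎

Let $P$ be a semistandard tableau and $c$ a removable corner of its shape. Let $a(P,c)$ be the letter ejected by reverse column insertion from $c$. Recall that in this procedure a letter displaces, from the column to its left, the largest entry that does not exceed it. Thus $P$ is Knuth equivalent to $a(P,c)\cdot P'$, where $P'$ has shape $\operatorname{sh}P-c$.

If $r_n\cdots r_1$ is a word in the Knuth class of $P$, put $u_P=u_{r_n}\cdots u_{r_1}$. This is well defined by (T3) and Lemma 3. Call $P$ *admissible for $\nu$* if this word is $w(U)$ for some standard $U$ with inner shape $\nu$. If it is not, then $u_P[\nu;\mathbf d]=0$.

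**Lemma 5.** *For every $y\in\mathsf A$,*
$$[\mu;c_1,\dots,c_m]*y=\sum_{P\in\operatorname{SSYT}(\mu)}\xi_{a(P,c_1)}\cdots\xi_{a(P,c_m)}\,u_P\,y.\tag{6}$$
*Moreover, if $P$ is admissible for $\nu$, then the resulting outer shape has a removable corner in each row $a(P,c_i)$.*

*Proof.* Let $y=[\nu;\mathbf d]$, and index the sum (4) by $U=T^\vee_{>q}$. It becomes
$$\sum_U[\lambda;\tau_{U^\dagger}\mathbf c,\tau_U\mathbf d],$$
where $\lambda$ is the outer shape of $U$. There is one $U$ for each class with inner shape $\nu$ that rectifies to shape $\mu$. By (T3), these classes correspond to the $P\in\operatorname{SSYT}(\mu)$ admissible for $\nu$.

By Lemma 3(1), we may compute each $\tau_{U^\dagger}(c_i)$ with any member of the class. Choose one whose word is $a(P,c_i)$ followed by a word of $P'$. By (T3), its rectification has its largest entry in $c_i$. By Lemma 3(2), $\tau_{U^\dagger}(c_i)$ is the cell of its largest entry. This cell is a removable corner in row $a(P,c_i)$. ∎

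## 5. Proof of (A1)

We prove $x*y=xy$ for all $y$, by induction on the number $m$ of circles of $x$. The case $m=0$ is Lemma 4.

Let $m\ge1$. By (S1) and Lemma 4, it suffices to treat
$$x=z=\tilde e_{j_1}\cdots\tilde e_{j_m},\qquad j_1>\dots>j_m .$$
By (S4), $z=[\mu;c_1,\dots,c_m]$, where $\mu$ has $m$ columns and $c_i$ is the bottom cell of column $i$.

Consider the term of $P$ in (6). Suppose that $P(c_{i+1})\ge P(c_i)$ for some $i$. Then reverse insertion from $c_{i+1}$ displaces the entry in $c_i$, and continues as reverse insertion from $c_i$. So $a(P,c_{i+1})=a(P,c_i)$, and the term vanishes.

We may therefore restrict (6) to those $P$ in which $r=P(c_1)$ is larger than every other entry. Deleting this entry leaves an arbitrary $P^-\in\operatorname{SSYT}(\mu-c_1)$ with entries less than $r$. We have
$$u_P=u_ru_{P^-},\qquad a(P,c_1)=r,\qquad a(P,c_i)=a(P^-,c_i)=:a_i<r\quad(i\ge2).$$
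The last equality holds because a letter smaller than $r$ cannot displace $r$.

We claim that, for $y=[\nu;\mathbf d]$,
$$\xi_r\xi_{a_2}\cdots\xi_{a_m}u_ru_{P^-}\,y=\xi_ru_r\,\xi_{a_2}\cdots\xi_{a_m}u_{P^-}\,y .$$
If $P$ is not admissible for $\nu$, both sides vanish. Otherwise apply the last assertion of Lemma 5 to $P^-$ and to $P$. It shows that the last cell of row $a_i$ is removable both before and after the cell in row $r$ is added. So $u_r$ does not move a circle placed there, and the claim follows.

Summing over $P$ gives
$$z*y=\sum_{r\ge1}v_r\sum_{P^-\text{ with entries }<r}\xi_{a(P^-,c_2)}\cdots\xi_{a(P^-,c_m)}\,u_{P^-}\,y .$$
By (1), (6) and the induction hypothesis, the inner sum without the restriction on the entries is $(\partial z)y$. The restriction selects the terms that add no cell below row $r-1$. So the inner sum is $\phi_{r-1}(\partial z)y$. Lemma 2 now gives $z*y=zy$. ∎

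## 6. Proofs of Theorem B and (A2)

In this section we work in $N$ variables, so $e_N=x_1\cdots x_N$. All partitions have at most $N$ rows.

Let $\lambda/\mu$ be a vertical $\ell$-strip with $\mu\subseteq(k^N)$. Take $\mu^\circ$ in $(k^N)$ and $\lambda^\circ$ in $((k+1)^N)$. Then $\lambda^\circ/\mu^\circ$ is a vertical $(N-\ell)$-strip, and this correspondence between strips is bijective.

Complementation sends column $\lambda_a$ to column $k+2-\lambda_a=\lambda^\circ_{N+1-a}+1$. So (V) gives
$$(\tau_{\lambda/\mu}\,c)^\circ=\bar\tau_{\lambda^\circ/\mu^\circ}(c^\circ).\tag{7}$$

*Proof of Theorem B.* Define a linear map by $\Phi[\lambda;\mathbf c]=e_N^{-k}\langle\lambda^\circ;\mathbf c^\circ\rangle$. By (2) with $\ell=N$, it does not depend on the choice of $k\ge\lambda_1$. Lemma 1, (2) and (7) give
$$\Phi(e_\ell\,y)=e_N^{-1}e_{N-\ell}\,\Phi(y)=\iota(e_\ell)\,\Phi(y).$$
It therefore suffices to check $\Phi=\iota$ on $z=\tilde e_{j_1}\cdots\tilde e_{j_m}$, where $N>j_1>\dots>j_m\ge0$.

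Take $k=m$ and use (S4). The complementary shape has columns of lengths $N-1-j_i$, and $c_i^\circ$ lies just below the column of that length. By (S4) again,
$$\Phi(z)=e_N^{-m}\,\tilde e_{N-1-j_1}\cdots\tilde e_{N-1-j_m}.$$
This equals $\iota(z)$, since $\iota(\tilde e_j)=e_N^{-1}\tilde e_{N-1-j}$.

The statement about structure constants follows because $\iota$ is multiplicative. One uses rectangles of widths $k$, $k'$ and $k+k'$. ∎

*Proof of (A2).* A *$K$-chain* is a sequence $\emptyset=\kappa^0\subseteq\dots\subseteq\kappa^K$ whose steps are vertical strips, possibly empty. It is the transpose of a semistandard tableau with entries at most $K$. So evacuation acts on $K$-chains.

Let $A$ be a $k$-chain ending at $\mu$, and $B$ a $k'$-chain ending at $\nu$. Let $\mathcal C(A,B)$ be the set of $(k+k')$-chains $T$ such that $T$ begins with $A$ and $T^\vee$ begins with $B$. By (T4), standardization identifies this set with the tableaux of $\mathcal T(\operatorname{std}A,\operatorname{std}B)$ that have at most $N$ rows. So (A1), in the form (4), reads
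$$[\mu;\mathbf c][\nu;\mathbf d]=\sum_{T\in\mathcal C(A,B)}\bigl[\operatorname{sh}T;\ \tau_{T_{>k}}\mathbf c,\ \tau_{T^\vee_{>k'}}\mathbf d\bigr].\tag{8}$$

Complementing each $\kappa^j$ in $(j^N)$ defines an involution $T\mapsto T^\circ$ on chains. On chains, the Bender–Knuth involution $t_j$ replaces $\kappa^j$ by the decreasing rearrangement of $\kappa^{j-1}+\kappa^{j+1}-\kappa^j$. Indeed, it exchanges $j$ and $j+1$ in the rows that contain only one of them, and then sorts the columns. This formula commutes with complementation.

By (T4), evacuation also commutes with complementation. Hence $\mathcal C(A,B)^\circ=\mathcal C(A^\circ,B^\circ)$.

Now let $\mathbf c$ and $\mathbf d$ be lists of addable corners of $\mu$ and $\nu$, and take $N>|\mu|+|\nu|$. Choose standard tableaux $A,B$ such that $\mathcal T(A,B)$ encodes the LR tableaux with the given order of slides. Regard $A$ and $B$ as chains, and append an empty step to each. Then $k=|\mu|+1$ and $k'=|\nu|+1$, so all circles lie inside their rectangles. The set $\mathcal C(A,B)$ is $\mathcal T(A,B)$ with two empty steps inserted.

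Write (8) for $A^\circ,B^\circ,\mathbf c^\circ,\mathbf d^\circ$, and apply $e_N^{k+k'}\iota$. Use Theorem B for each term and (7) for each step of $T$ and $T^\vee$. The result is
$$\langle\mu;\mathbf c\rangle\langle\nu;\mathbf d\rangle=\sum_{T\in\mathcal C(A,B)}\bigl\langle\operatorname{sh}T;\ \bar\tau_{T_{>k}}\mathbf c,\ \bar\tau_{T^\vee_{>k'}}\mathbf d\bigr\rangle .$$
This is (A2) in $N$ variables. It holds for all large $N$, hence in $\mathsf A$. ∎

## 7. Cancellation

**Stacking.** A product $\prod_{i=1}^rK_{\pi^i\alpha^i}$ is a single Kostka number whose indices have polynomial size.

To see this, pad all the lists with zeros to a common length $n_0$, and choose $t\ge1$ at least as large as every $|\pi^i|$. Add $(r+1-i)t$ to every entry of $\pi^i$ and of $\alpha^i$, and concatenate. In a tableau of the resulting shape and content, the first $in_0$ letters lie in the first $in_0$ rows. By counting cells, they fill those rows. So the tableau splits into independent blocks, and in each block the added full columns are forced.

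*Proof of Theorem C.* Stack $K_{\pi\alpha}K_{\rho\rho}$ and $K_{\pi\pi}K_{\rho\beta}$. This reduces us to the case $\rho=\pi$, where $\pi,\alpha,\beta$ each have $n$ entries and sum $w\ge1$.

Take complements in the rectangle with $N=3n$ rows and $k=(2n+2)(w+1)$ columns. Put
$$\hat\pi=(w-\pi_n,\dots,w-\pi_1),\qquad \nu=(w+1)\cdot\bigl(2n+1,\dots,n+2,\ \underbrace{n+1,\dots,n+1}_{n},\ n,\dots,1\bigr),$$
$$\eta=\nu+(\alpha,\hat\pi,\beta),\qquad \mu=\eta^\circ,\qquad R=(w^{n+1}),\qquad \lambda=R^\circ .$$
From top to bottom, $\eta/\nu$ consists of rows of lengths $\alpha_i$, a copy of $\hat\pi$, and rows of lengths $\beta_i$. No two of these pieces share a row or column. The shape $\nu^\circ/\mu$ is the rotation of $\eta/\nu$.

Let $c$ and $d$ be the last cells in row $n$ of $\mu$ and of $\nu$. Both are removable. The shape $\lambda$ has exactly two removable corners, $f=(2n-1,k)$ and $f'=(3n,k-w)$. Define $\Gamma,\Omega,\Lambda$ by
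$$s_\Gamma=[\mu;c],\qquad s_\Omega=[\nu;d],\qquad s_\Lambda=[\lambda;f,f'].$$
Every circle ends at $f$ or $f'$. So (A1) gives $c^\Lambda_{\Gamma\Omega}=X-Y$, where
$$X=\#\{L:\tau_L(c)=f\},\qquad Y=\#\{L:\tau_{L^\dagger}(d)=f\}.$$

The number $X$ counts the standard tableaux of shape $\lambda/\mu$, with a fixed rectification of shape $\nu$, whose slide into $c$ vacates $f$. Perform this slide, rotate, and reverse the labels. By (T1), this is a bijection onto the tableaux of shape $(\eta+c^\circ)/(R+f^\circ)$, with a fixed rectification of shape $\nu$, whose slide into $f^\circ$ vacates $c^\circ$. Hence $X$ is the coefficient of $[\eta+c^\circ;c^\circ]$ in $[R+f^\circ;f^\circ]\,s_\nu$.

Compute this coefficient by (A1) with the factors in the other order. We have $f^\circ=(n+2,1)$, and $c^\circ$ is the last cell in row $2n+1$ of $\eta+c^\circ$. By Lemma 3(2), $X$ counts the LR tableaux of shape $(\eta+c^\circ)/\nu$ and content $(w^{n+1},1)$ whose letter $n+2$ is in $c^\circ$. Delete that letter. By the lattice condition, $X$ counts the LR tableaux of shape $\eta/\nu$ and content $R$ that have a letter $n+1$ in the first $2n$ rows.

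In each remaining LR tableau of this shape and content, the $w$ letters $n+1$ exactly fill the last $n$ rows. The first $2n$ rows then carry an arbitrary LR tableau of content $(w^n)$. In terms of the Hall scalar product, the number of these is
$$(h_\alpha s_{\hat\pi},\,s_{(w^n)})=(h_\alpha,s_\pi)=K_{\pi\alpha}.$$
Thus $X=(s_{\eta/\nu},s_R)-K_{\pi\alpha}$.

By (A1), $Y$ is the coefficient of $[\lambda;f]$ in $s_\mu[\nu;d]=[\nu;d]s_\mu$. So the same argument applies with $\mu$ and $\nu$ exchanged. This rotates $\eta/\nu$, which exchanges the roles of $\alpha$ and $\beta$ and preserves skew Schur functions. Hence $Y=(s_{\eta/\nu},s_R)-K_{\pi\beta}$, and $X-Y=K_{\pi\beta}-K_{\pi\alpha}$. ∎

*Proof of Corollary D.* By Theorem B it suffices to treat $c$. We follow the verification method of Chan and Pak [CP]; see [IPP] for a result of this type about symmetric group characters.

Let $G=\{(\pi,\alpha,M):K_{\pi\alpha}=M\}$, with $M$ in binary. Suppose that Kostka numbers are $\#\mathsf P$-hard in the chosen encoding, and that $G\in\Sigma_j^{\mathsf p}$ for some $j\ge1$. Guessing and verifying oracle answers gives $\mathsf P^{\#\mathsf P}\subseteq\Sigma_j^{\mathsf p}$. By Toda's theorem $\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}$ [To], the hierarchy then collapses. So in each part it suffices to deduce $G\in\mathsf{PH}$ from the negation of the claim.

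(1) Kostka numbers with binary input are $\#\mathsf P$-hard [Na]. Also $K_{(2t,t),(t,t,t)}=t+1$ and $K_{(1,1),(2)}=0$. So Theorem C reduces $G$ to the vanishing problem for $c$. Finally, if $|c|\in\#\mathsf P$, then the vanishing problem is in $\mathsf{coNP}$.

(2) Suppose that $|c|\in\#\mathsf P$ with unary input. Let $K=K_{\pi\alpha}$ and $\ell=|\pi|^2$, so that $K\le2^\ell$. Whether $K=0$ is decided by dominance order. We may therefore assume $1\le M\le2^\ell$.

Start with $Q=2^\ell$. For $j=1,\dots,\ell+4$, multiply $Q$ by $1-2^{-j}$ as long as the result is at least $M$. Stage $j$ ends with $Q(1-2^{-j})<M\le Q$. The first stage takes at most $\ell$ steps. Each later stage takes at most two, since $(1-\varepsilon)^3\le1-2\varepsilon$ for $0\le\varepsilon\le1/4$.

At the end, $0\le Q-M<1/16$. We have $Q=b/a$, where $a$ and $b$ are products of polynomially many of the numbers
$$2=K_{(2,1),(1,1,1)},\qquad 2^j-1=K_{(2j-1,\,j-1),\,(j-1,\,j-1,\,1^j)}\quad(j\le\ell+4).$$
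For the last equality, note that the second row consists of any proper subset of the $j$ single letters, padded with 2's.

By stacking and Theorem C, $aK-b$ is a coefficient $c^\Lambda_{\Gamma\Omega}$ whose indices have polynomial unary size. Its absolute value is less than $a/16$ if $K=M$, and greater than $15a/16$ otherwise. By Stockmeyer's theorem [St], a $\#\mathsf P$ function can be approximated within a factor of 2 in polynomial time with a $\Sigma_2^{\mathsf p}$ oracle. This separates the two cases, so $G\in\mathsf{PH}$. ∎

## References

* [ABLM] L. Alarie-Vézina, O. Blondeau-Fournier, L. Lapointe, P. Mathieu, *Bernstein operators and super-Schur functions: combinatorial aspects*, arXiv:1802.01705.
* [BDLM] O. Blondeau-Fournier, P. Desrosiers, L. Lapointe, P. Mathieu, *Macdonald polynomials in superspace as eigenfunctions of commuting operators*, J. Comb. 3 (2012).
* [BM] O. Blondeau-Fournier, P. Mathieu, *Schur superpolynomials: combinatorial definition and Pieri rule*, SIGMA 11 (2015), 021.
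* [BSS] G. Benkart, F. Sottile, J. Stroomer, *Tableau switching: algorithms and applications*, J. Combin. Theory Ser. A 76 (1996).
* [Comp] L. Alarie-Vézina, O. Blondeau-Fournier, P. Desrosiers, L. Lapointe, P. Mathieu, *Symmetric functions in superspace: a compendium of results and open problems*, arXiv:1903.07777.
* [CP] S. H. Chan, I. Pak, *Computational complexity of counting coincidences*, arXiv:2308.10214.
* [DLM] P. Desrosiers, L. Lapointe, P. Mathieu, *Classical symmetric functions in superspace*, arXiv:math/0509408.
* [FG] S. Fomin, C. Greene, *Noncommutative Schur functions and their applications*, Discrete Math. 193 (1998).
* [FLP] S. Fishel, L. Lapointe, M. E. Pinto, *Hopf algebra structure of symmetric and quasisymmetric functions in superspace*, arXiv:1907.09975.
* [Fu] W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.
* [Ga] E. Gansner, *On the equality of two plane partition correspondences*, Discrete Math. 30 (1980).
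* [GJL] J. Gatica, M. Jones, L. Lapointe, *Pieri rules for the Jack polynomials in superspace and the 6-vertex model*, Ann. Henri Poincaré 20 (2019).
* [Ha] M. Haiman, *Dual equivalence with applications, including a conjecture of Proctor*, Discrete Math. 99 (1992).
* [HLMW] J. Haglund, K. Luoto, S. Mason, S. van Willigenburg, *Refinements of the Littlewood–Richardson rule*, arXiv:0908.3540.
* [IPP] C. Ikenmeyer, I. Pak, G. Panova, *Positivity of the symmetric group characters is as hard as the polynomial time hierarchy*, Int. Math. Res. Not. (2024).
* [JL] M. Jones, L. Lapointe, *Pieri rules for Schur functions in superspace*, J. Combin. Theory Ser. A 148 (2017); arXiv:1608.08577.
* [KOS] H. Kanno, R. Ohkawa, J. Shiraishi, *Shifted quantum toroidal algebra of type $\mathfrak{gl}_{1|1}$ and the Pieri rule of the super Macdonald polynomials*, arXiv:2605.16773.
* [Na] H. Narayanan, *On the complexity of computing Kostka numbers and Littlewood–Richardson coefficients*, J. Algebraic Combin. 24 (2006).
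* [St] L. Stockmeyer, *On approximation algorithms for #P*, SIAM J. Comput. 14 (1985).
* [To] S. Toda, *PP is as hard as the polynomial-time hierarchy*, SIAM J. Comput. 20 (1991).
* [Un] *Counting contingency tables, Kostka numbers, and Littlewood–Richardson coefficients with unary inputs is #P-complete*, preprint (2026), as cited in arXiv:2612.11453.
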